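\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\begin{center}
{\large \bf On volume and dimension reduction for K\"ahler-Ricci solitons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Cao's dimension reduction theorem for Type II singularity models of the K\"ahler-Ricci flow on surfaces. We show that, in every dimension, no such model obeys the injectivity radius estimate assumed in that theorem. This also follows from work of Deng and Zhu, but the present argument takes no limit of flows and uses no classification theorem. It compares two estimates for the volume of one geodesic ball in a soliton, and this comparison needs only positive Ricci curvature.
\end{abstract}

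\section{Introduction}

A singularity model of a geometric flow is usually studied by moving the base point to infinity, rescaling, and splitting a flat factor off the limit. Hamilton [15] developed this method for the Ricci flow with nonnegative curvature operator. Cao [5] carried it over to the K\"ahler-Ricci flow
\begin{equation}
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j}
\end{equation}
with nonnegative bisectional curvature. In this note we show that the main theorem of [5] can be obtained from a volume count on a single time slice.

Below, $n$ is the complex dimension, and $\Ric$ and $R$ are the Riemannian Ricci and scalar curvatures. Other conventions only rescale the time, the metric and the constant $\beta$ in (2).

\medskip
\noindent{\bf Definition} (cf.\ [5], [15]) A {\em Type II singularity model} is a complete solution of (1) on $X\times(-\infty,\infty)$, with $X$ noncompact, which has bounded nonnegative bisectional curvature and satisfies $R\le 1=R(O,0)$ for some $O\in X$. A {\em gradient translating soliton} $(X,g,f)$ is a complete K\"ahler manifold with a real function $f$ such that $\Ric=\nabla^2f$.

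\medskip
\noindent{\bf Theorem 1.1} (Cao [5]) {\em Suppose that a Type II singularity model $g$ (equivalently, a translating K\"ahler-Ricci soliton) on a noncompact complex surface satisfies
\begin{equation}
\inj(x,t)\ge \beta/\sqrt{R(x,t)}
\end{equation}
everywhere, for some $\beta>0$. Then suitable dilations of $g$ converge to a complete ancient solution of {\rm (1)}, with nonnegative bisectional curvature, which is a quotient of ${\bf C}\times{\bf CP}^1$.}

\medskip
We prove the stronger statement that (2) never holds.

\medskip
\noindent{\bf Theorem 1.2} {\em In every dimension $n\ge1$, we have
$$\inf_{x\in X}\ \inj(x)\sqrt{R(x)}=0$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $(X,g,f)$ is a gradient translating soliton with $\Ric>0$ on which $R$ attains its maximum;
\item[(b)] $(X,g)$ is a Type II singularity model at time $t=0$.
\end{enumerate}}

Thus Theorem 1.1 holds because its hypotheses cannot all be met. The corollary that Cao draws from it also comes out directly, and in all dimensions. In this generality it is due to Ni [18].

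\medskip
\noindent{\bf Corollary 1.1} {\em A Type II singularity model does not have Euclidean volume growth.}

\medskip
The idea is as follows. On a soliton as in (a), the set $\{f\le a\}$ has volume exactly $ca^n$, and the mean of $R$ over it is at most $n/a$. So (2) produces a ball of radius $r\sim\sqrt a$ and volume at least a multiple of $r^{2n}$. But this ball lies between two levels of $f$ that differ by $2r$, and such a shell has volume $O(ra^{n-1})=O(r^{2n-1})$.

\medskip
\noindent{\bf Remark}: That the hypotheses of Theorem 1.1 are incompatible is not new. Estimate (2) implies $\kappa$-noncollapsing, and Deng and Zhu [11], [12] proved that $\kappa$-noncollapsed eternal solutions with bounded nonnegative bisectional curvature are flat. Li [17] later classified the ancient ones. The argument of Deng and Zhu rests on an extension of Perelman's compactness theorem, Bryant's global coordinates [3], the splitting of limits at infinity, and the classification of noncollapsed ancient solutions on Riemann surfaces. Cao's argument uses point selection, derivative estimates, the Gauss-Bonnet-Chern formula, two successive dilation limits and the classification on Riemann surfaces. None of these is needed here.

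We share with both arguments only the preliminary passage from a Type II model to a soliton with $\Ric>0$. After that we use Stokes' theorem, Jacobi fields and the invariance of the Liouville measure. Part (a) assumes neither a sign on the bisectional curvature nor a bound on the full curvature tensor, and we have not found it in the literature. We do not reprove the results of [12] and [17] under their weaker noncollapsing hypothesis, nor the second theorem of [5], which concerns general ancient solutions.

\medskip
\noindent{\bf Remark}: Both halves of the volume count have precedents. The field $J\nabla f$ was exploited by Cao and Hamilton [6], and then in [3], [11], [12]. The formula $ca^n$ is a case of the Duistermaat-Heckman theorem [13], which has been applied to shrinking solitons in [9] and [21]. Tran [20] has a related area law for steady surfaces on which $J\nabla f$ is periodic, and Cui bounded the volume growth in case (a) from below by the $n$-th power of the radius (see [7]). The method of Section 2 is that of Berger and Kazdan [2] and Croke [10], shortened by the assumption $\Ric\ge0$. Finally, the gap of half a power of $a$ is the one suggested by Bamler, Chan, Ma and Zhang [1], whose lower bound for volume growth under a Nash entropy hypothesis has exponent $n+\frac12$.

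\section{A volume estimate for nonnegative Ricci curvature}

In this section we show that a large injectivity radius on a definite fraction of a region forces some ball to have large volume. The statement is purely Riemannian.

\medskip
\noindent{\bf Proposition 2.1} {\em Let $M$ be a complete manifold of real dimension $m\ge2$ with $\Ric\ge0$, and let $r>0$. Let $G$ be a nonempty compact set on which $\inj\ge3r$, and let $\Omega$ be a compact set containing every point within distance $r$ of $G$. Then for some $y\in\Omega$,
$$\Vol B(y,r)\ \ge\ c_m\,\frac{\Vol G}{\Vol\Omega}\,r^m,$$
where $c_m>0$ depends only on $m$.}

\medskip
\noindent{\bf Proof}: Put $k=m-1$. Call a unit vector $v$ {\em good} if the geodesic $\gamma(s)=\exp(sv)$ minimizes on $[-r,2r]$. We claim that for good $v$ and $0<s\le r$, the volume density in polar coordinates about $\gamma(0)$ is at least $(s/4)^k$ at $sv$.

Write the Jacobi equation in a parallel orthonormal frame normal to $\gamma$, and let $A$ be the matrix solution with $A(-r)=0$, $A'(-r)=I$. On $(-r,2r)$ it is invertible, and $U=A'A^{-1}$ is symmetric. By the Riccati equation, $\varphi=(\det A)^{1/k}$ satisfies
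$$\frac{\varphi''}{\varphi}=\Big(\frac{\operatorname{tr}U}{k}\Big)^2-\frac{\operatorname{tr}U^2}{k}-\frac{\Ric(\gamma',\gamma')}{k}\le0 .$$
Thus $\varphi$ is positive and concave on $(-r,2r)$, and so $\varphi(s)\ge\frac12\varphi(u)$ for all $s,u\in[0,r]$. The solution with $Y(0)=0$, $Y'(0)=I$ is
$$Y(s)=A(s)\Big(\int_0^s\big(A^{T}A\big)^{-1}(u)\,du\Big)A(0)^{T},$$
as one checks by differentiating and using $U=U^T$. The density in question is $\det Y(s)$. Since $\det^{1/k}$ is concave and homogeneous of degree one on positive definite matrices,
$$\big(\det Y(s)\big)^{1/k}\ \ge\ \int_0^s\frac{\varphi(s)\varphi(0)}{\varphi(u)^2}\,du\ \ge\ \frac s4 .$$
This proves the claim.

Now apply the geodesic flow for time $r$ to the set of all unit vectors based in $G$, and call the image $E$. Every vector in $E$ is good and is based in $\Omega$. The flow preserves the Liouville measure, so $E$ has measure $\sigma\Vol G$, where $\sigma$ is the volume of the unit $k$-sphere. Hence the fiber $E_y$ over some $y\in\Omega$ has measure at least $\sigma\Vol G/\Vol\Omega$. The map $\exp_y$ is injective on $\{sv: v\in E_y,\ 0<s<r\}$, because these vectors come before the cut locus. Therefore
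$$\Vol B(y,r)\ \ge\ \sigma\,\frac{\Vol G}{\Vol\Omega}\int_0^r(s/4)^k\,ds,$$
and we may take $c_m=\sigma/(4^km)$. \hfill$\Box$

\section{Type II models and the soliton potential}

We first recall how a Type II model gives rise to a soliton. This is the equivalence mentioned in the statement of Theorem 1.1, and it makes no use of (2).

\medskip
\noindent{\bf Proposition 3.1} (Cao [4]) {\em Consider a complete solution of {\rm (1)} on a simply connected noncompact manifold, defined for all real $t$, with uniformly bounded curvature, nonnegative bisectional curvature and $\Ric>0$. If $R$ attains its maximum in space-time, then the solution is a gradient translating soliton.}

\medskip
A degenerate Ricci tensor is removed by the usual splitting argument (cf.\ [5]), which we include for completeness.

\medskip
\noindent{\bf Lemma 3.2} {\em At $t=0$, the universal cover of a Type II singularity model is a product ${\bf C}^{n-d}\times N^d$, where $d\ge1$ and $N$ is a soliton as in Theorem 1.2(a).}

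\medskip
\noindent{\bf Proof}: We work on the universal cover, with time scaled so that $\partial_tg=-2\Ric$. In evolving orthonormal frames, $P=\Ric$ satisfies $(\partial_t-\Delta)P=Q$, where $Q$ corresponds to a positive multiple of $R_{i\bar jk\bar l}R_{l\bar k}$. Both $P$ and $Q$ are nonnegative. By the strong maximum principle (Hamilton [14], Lemma 8.2 and its proof), the rank of $P$ at any point and time is at least its rank at any point at any earlier time. So the rank equals a constant $d$ for all $t$ in some interval $(-\infty,t_0)$. There, a local section $v$ of $\ker P$ satisfies
$$0=(\partial_t-\Delta)\big(P(v,v)\big)=Q(v,v)+2\sum_iP(\nabla_iv,\nabla_iv).$$
Thus $Qv=0$ and $\ker P$ is parallel. It follows that $(\Delta P)v=0$, so $P\,\partial_tv=0$ and $\ker P$ is independent of $t$.

By de Rham's theorem, for $t<t_0$ the flow is the product of a static Ricci-flat K\"ahler factor and a solution on some $N^d$ with $\Ric>0$. The first factor has nonnegative bisectional curvature, so it is flat and equals ${\bf C}^{n-d}$. The product form persists for all later times, because a complete metric of bounded curvature has a unique flow of bounded curvature, which continues as long as the curvature stays bounded (Shi [19], Chen-Zhu [8]). The rank cannot drop, so $\Ric>0$ on $N$ at all times. We have $d\ge1$ since $R(O,0)=1$. Also $N$ is noncompact, since on a compact manifold positive scalar curvature blows up in finite time. Now apply Proposition 3.1 to $N$. \hfill$\Box$

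\medskip
For the rest of this section, $(X^n,g,f)$ is as in Theorem 1.2(a), and $O$ is a maximum point of $R$. The following facts are standard (cf.\ [6]). The Bianchi identity gives $\nabla R=-2\Ric(\nabla f)$. Hence $\nabla f(O)=0$, and $R+|\nabla f|^2$ is constant. After scaling $g$ and adding a constant to $f$, we have
\begin{equation}
f(O)=0,\qquad R+|\nabla f|^2=1,\qquad \Delta f=R>0 .
\end{equation}
In particular $|\nabla f|\le1$. Since $f$ is strictly convex along the geodesics from $O$, it is proper and nonnegative, and $O$ is its only critical point. So for $a>0$ the set $D_a=\{f\le a\}$ is a compact domain with smooth boundary. By the coarea formula, $V(a)=\Vol D_a$ satisfies
\begin{equation}
V'(a)=\int_{\partial D_a}\frac{dA}{|\nabla f|}.
\end{equation}

\medskip
\noindent{\bf Proposition 3.3} {\em There is a constant $c>0$ such that, for all $a>0$,
$$V(a)=c\,a^n\qquad\mbox{and}\qquad\int_{D_a}R\ \le\ \frac na\,V(a).$$}

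\noindent{\bf Proof}: Let $\omega=g(J\cdot,\cdot)$, and let $\psi_\tau$ be the flow of the bounded field $\nabla f$. As $\nabla^2f=\Ric$ commutes with $J$, the maps $\psi_\tau$ are holomorphic. So they preserve $J\nabla f$ as well as $\nabla f$. For $T>0$ put
$$\theta_T=\int_{-T}^0\psi_\tau^*\big(\iota_{\nabla f}\,\omega\big)\,d\tau .$$
Cartan's formula and the identity $\omega(\nabla f,J\nabla f)=|\nabla f|^2$ give
\begin{equation}
d\theta_T=\omega-\psi_{-T}^*\omega,\qquad \theta_T(J\nabla f)=f-f\circ\psi_{-T}.
\end{equation}

Fix $a$, and choose $\lambda>0$ with $\Ric\ge\lambda g$ on $D_a$. The backward flow maps $D_a$ into itself, and $\partial_\tau\psi_\tau^*g=2\psi_\tau^*\Ric$. Hence $\psi_{-T}^*g\le e^{-2\lambda T}g$ on $D_a$. As $T\to\infty$, it follows that $\psi_{-T}^*\omega$ and $|\nabla f|\circ\psi_{-T}$ tend to zero uniformly on $D_a$. Since $O$ is the only critical point, so does $f\circ\psi_{-T}$.

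Let $\nu=\nabla f/|\nabla f|$ be the outer normal of $\partial D_a$. The vector $J\nu$ spans the kernel of $\omega$ on $\partial D_a$, so Stokes' theorem reads
$$\int_{D_a}d\theta_T\wedge\omega^{n-1}=\int_{\partial D_a}\theta_T\wedge\omega^{n-1}=(n-1)!\int_{\partial D_a}\theta_T(J\nu)\,dA .$$
Letting $T\to\infty$ and using (4) and (5), we obtain $nV(a)=aV'(a)$. Thus $V(a)=ca^n$. Finally, by (3) and (4),
$$\int_{D_a}R=\int_{\partial D_a}|\nabla f|\,dA\ \le\ V'(a)=\frac na\,V(a).$$
This proves the proposition. \hfill$\Box$

\section{The proofs of the theorems}

\noindent{\bf Proof of Theorem 1.2}: (a) The quantity $\inj\sqrt R$ is scale invariant, so we may assume (3). Suppose that $\inj\ge\beta/\sqrt R$ everywhere, with $\beta>0$. For large $a$, set
$$r=\frac\beta3\sqrt{\frac a{2n}}\le a,\qquad G=\{x\in D_a: R(x)\le 2n/a\},\qquad\Omega=D_{2a}.$$
Then $\inj\ge3r$ on $G$. As $|\nabla f|\le1$, every point within distance $r$ of $G$ lies in $\Omega$. Proposition 3.3 and Markov's inequality give
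$$\Vol G\ \ge\ \tfrac12V(a)=2^{-n-1}\Vol\Omega .$$
So by Proposition 2.1 there is a point $y\in D_{2a}$ with
\begin{equation}
\Vol B(y,r)\ \ge\ 2^{-n-1}c_{2n}\,r^{2n}.
\end{equation}
On the other hand, $B(y,r)$ lies in the shell $\{|f-f(y)|\le r\}\subset D_{3a}$. By Proposition 3.3 again,
\begin{equation}
\Vol B(y,r)\ \le\ 2r\sup_{(0,3a]}V'=2ncr\,(3a)^{n-1}=C\,r^{2n-1},
\end{equation}
where $C$ is independent of $a$. As $a\to\infty$ we have $r\to\infty$, and (6) contradicts (7).

(b) A lift of a minimizing geodesic is minimizing. So if (2) holds at $t=0$, it holds on the universal cover ${\bf C}^{n-d}\times N$ of Lemma 3.2. The point $(z,x)$ of this product has the same scalar curvature and injectivity radius as the point $x$ of $N$. Hence (2) holds on $N$, contrary to (a). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem 1.1}: By Theorem 1.2(b) with $n=2$, no Type II singularity model satisfies (2), even at the single time $t=0$. The theorem follows. \hfill$\Box$

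\medskip
\noindent{\bf Remark}: As in [5], the solitons in Theorem 1.1 are understood to be Type II models, so that $R$ attains its supremum. Nothing changes if one admits every nonflat translating soliton with bounded nonnegative bisectional curvature. For such a soliton, $\Lambda=\sup R(\cdot,t)>0$ is independent of $t$, and (2) gives $\inj\ge\beta/\sqrt\Lambda$. Choose $x_j$ with $R(x_j,0)\to\Lambda$. By Hamilton's compactness theorem [16], a subsequence of the flows based at $x_j$ converges to a solution which, after scaling, is a Type II model. Limits of minimizing geodesics are minimizing, so the limit satisfies (2) at $t=0$. This contradicts Theorem 1.2(b).

\medskip
\noindent{\bf Proof of Corollary 1.1}: Let $N^d$ be as in Lemma 3.2, normalized by (3). The ball of radius $s$ about the minimum point of $f$ lies in $D_s$, so it has volume at most $cs^d$. Hence balls of radius $s$ about a fixed point of ${\bf C}^{n-d}\times N$, and therefore of $X$, have volume $O(s^{2n-d})$. Since $d\ge1$, this is $o(s^{2n})$. \hfill$\Box$

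\end{document}
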